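\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\Large Wireless Connectivity by One Greedy Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halld\'orsson and Mitra proved that a minimum spanning tree on $n$ points in
the plane, however oriented, can be scheduled in $O(\log n)$ slots in the SINR
model. Their proof combines a trigonometric analysis of the tree with repeated
use of Kesselheim's capacity theorem.

We give a short, direct proof that needs neither. The links are split by length
into $O(\log n)$ groups, and each group is colored greedily with $O(1)$ colors.
The pigeonhole principle bounds the number of colors, and the triangle
inequality shows, one interferer at a time, that each color class is feasible.

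As by-products, we obtain a brief analysis of the original algorithm, and show
that $O(\log^* n)$ slots suffice. The logarithmic bound was conjectured to be
optimal.
\end{abstract}

\maketitle

\section{Introduction}

A wireless network is of use only if its nodes can reach one another. Since
simultaneous transmissions interfere, the links that provide this connectivity
must take turns. How many turns are needed to connect $n$ arbitrary points in
the plane?

In the SINR model, signals fade with distance and interference adds up over all
senders. Moscibroda and Wattenhofer \cite{MW} showed that $O(\log^4 n)$ time
slots then suffice, provided that the transmission powers are chosen well. The
exponent was lowered to three in \cite{MWZ} and to two in \cite{M}.
Halld\'orsson and Mitra \cite{HM} reached $O(\log n)$ by proving that every
orientation of a minimum spanning tree (MST) can be scheduled in that many
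slots.

Our main contribution is a simpler proof of their theorem. The shortest earlier
route known to us has three parts: a sparsity property of the MST, proved by
estimating angles \cite{HM}; Kesselheim's criterion for a set of links to admit
feasible powers \cite{K11}; and a counting argument showing that a constant
fraction of the unscheduled links meets this criterion \cite{K11,HM}. We prove
sparsity by the pigeonhole principle and dispense with the other two parts.

The saving comes from spending the logarithm differently. In \cite{HM} it counts
rounds of extraction. We use it at the outset, to ensure that two lengths in the
same slot are either within a factor of $2$ or more than a factor of $n$ apart.
A constant number of colors then keeps each link more than $n$ times its own
length away from all the much longer ones. At that distance we can afford to
bound the interferers one by one and multiply by $n$. What remains is a
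geometric series over links of nearly equal length.

The theorem in \cite{HM} is phrased for a particular algorithm, called
\textbf{Connect}. We recover that formulation as well, correcting one constant.
We also reduce the number of slots to $O(\log^* n)$, which disproves the
conjecture that concludes \cite{HM}. The main proof uses neither of these
additions.

\paragraph{Outline of the paper.}
Sec.~\ref{sec:model} fixes notation and Sec.~\ref{sec:related} describes what we
borrow from earlier work. Sec.~\ref{sec:conn} contains the entire proof of the
main theorem. The two additions are in Sec.~\ref{sec:ext}.

\section{Model and Preliminaries}
\label{sec:model}

Throughout, $P$ is a set of $n\ge2$ points in the Euclidean plane and $T$ is an
arbitrarily oriented MST of $P$. Each edge $i$ of $T$ is a \emph{link} from a
sender $s_i$ to a receiver $r_i$. We write $d_{ji}=|s_j-r_i|$, so that
$\ell_i=d_{ii}$ is the length of $i$. The distance from a point $x$ to the nearer
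endpoint of link $k$ is denoted $d(x,k)$, and
$d(j,k)=\min\{d(s_j,k),d(r_j,k)\}$. Thus $d(j,k)=d(k,j)\le d_{jk}$.

When the links of a set $S$ transmit together with powers $p_j>0$, link $i\in S$
has \emph{signal} and \emph{interference}
\[
 \sigma_i=\frac{p_i}{\ell_i^\alpha},\qquad
 I_i=N+\sum_{j\in S\setminus\{i\}}\frac{p_j}{d_{ji}^\alpha}\ .
\]
Here $\alpha>2$ is the path loss exponent and $N$ is the noise. The set $S$ is
\emph{feasible} if some choice of powers gives $\sigma_i\ge\beta I_i$ for all
$i\in S$, where $\beta\ge1$ is fixed. A \emph{schedule} is a partition into
feasible sets, called \emph{slots}. As in \cite{HM}, there is no upper limit on
the powers. We may assume $N>0$, since more noise only makes the task harder.
Implicit constants depend only on $\alpha$ and $\beta$, and logarithms are
binary.

\section{Related Work}
\label{sec:related}

The closest work is \cite{HM}, together with Kesselheim's capacity algorithm
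\cite{K11} on which it rests. The sparsity property in Lemma~\ref{lem:sparse} is
due to \cite{HM} and was isolated in \cite{HMd}. Our proof of it compares nearly
parallel edges, a device familiar from the analysis of geometric spanners
\cite{CDNS}. The idea of letting length classes spaced $\Theta(\log n)$ apart
share a slot goes back to \cite{MW}. Our power rule is Kesselheim's
\cite{K11,K12}, changed so that a link ignores all links of about its own
length. Inequality \eqref{eq:tri} below also underlies his analysis.

Halld\'orsson and Tonoyan \cite{HT15} developed scheduling by greedy coloring of
conflict graphs. In \cite{HT18} they schedule the MST in $O(\log^*\Delta)$ slots,
where $\Delta$ is the ratio of the longest to the shortest link, and show that
this is tight as a function of $\Delta$. Their upper bound invokes both the
sparsity lemma of \cite{HM} and Kesselheim's criterion. As they note, it gives
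no new bound in terms of $n$.

\section{$O(\log n)$ connectivity by greedy coloring}
\label{sec:conn}

Define the \emph{level} of link $j$ as $t_j=\lfloor\log\ell_j\rfloor$, and let
$m=\lceil\log n\rceil+1$. Split $T$ into $m$ \emph{groups} according to
$t_j\bmod m$. Within a group, $t_k>t_j$ implies
$\ell_k\ge2^{t_j+m}>n\ell_j$. Two distinct links $j,k$ of the same group, with
$\ell_j\le\ell_k$, \emph{conflict} if
\[
 d(j,k)\le C\min\{\ell_k,\,n\ell_j\}\ .
\]
The constant $C=C(\alpha,\beta)\ge1$ is chosen at the end of the proof.

\begin{theorem}
\label{thm:main}
For every set of $n$ points in the plane and every orientation $T$ of a minimum
spanning tree on it, algorithm \textbf{Separate} computes a schedule of $T$ with
$O(\log n)$ slots, along with feasible powers.
\end{theorem}

\begin{algorithm}
\caption{Separate(an oriented MST $T$)}
\begin{algorithmic}[1]
\STATE In each group, go through the links from longest to shortest, giving each
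the first color not used by an earlier link that conflicts with it.
\STATE Make each color class $S$ of each group a slot.
\STATE In each slot $S$, working down from the highest level, set
\begin{equation}
\label{eq:power}
 p_j=2\beta\,\ell_j^\alpha\Bigl(N+\sum_{k\in S:\ t_k>t_j}
     \frac{p_k}{d_{kj}^\alpha}\Bigr)\ .
\end{equation}
\end{algorithmic}
\end{algorithm}

All we need to know about $T$ is that its long links cannot crowd together.

\begin{lemma}
\label{lem:sparse}
There are constants $A$ and $B$ such that for every point $x$, every $\lambda>0$
and every $u\ge1$, among the links $k\in T$ of length at least $\lambda$,
\begin{enumerate}
\item[(a)] at most $Au^2$ have $d(x,k)\le u\lambda$, and
\item[(b)] the others satisfy $\sum_k(\lambda/d(x,k))^\alpha\le Bu^{2-\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Ignoring orientation, write each such link as a segment from $a$ to
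$b=a+\ell e$, where $|a-x|\le u\lambda$ and $e$ is a unit vector. Cover the
possible positions of $a$ by $\lceil6u\rceil^2\le49u^2$ squares of side
$\lambda/3$, and the unit circle by $13$ arcs shorter than $1/2$. Let
$A=13\cdot49$. If there are more than $Au^2$ links, then two of them, $ab$ and
$a'b'$ with lengths $\ell\ge\ell'$, share both a square and an arc. Hence
\[
 |a-a'|<\ell'/2<\ell
 \quad\text{and}\quad
 |b-b'|\le|a-a'|+\ell'|e-e'|+(\ell-\ell')<\ell\ .
\]
Deleting $ab$ from $T$ separates $a$ from $b$ but leaves $a'$ and $b'$ together.
So one of $aa'$ and $bb'$ reconnects the tree, at a lower cost. This is a
contradiction.

(b) For each $h\ge0$, part (a) allows at most $4A(2^hu)^2$ links with
$2^hu<d(x,k)/\lambda\le2^{h+1}u$, and each contributes at most
$(2^hu)^{-\alpha}$. Summing over $h$ gives the claim with
$B=4A/(1-2^{2-\alpha})$.
\end{proof}

\begin{lemma}
\label{lem:colors}
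Each group uses at most $10AC^2+1$ colors.
\end{lemma}

\begin{proof}
Let $k$ be an earlier link that conflicts with $j$. If $t_k=t_j$, then
$\ell_k\ge\ell_j$ and $d(j,k)\le2C\ell_j$. If $t_k>t_j$, then
$\ell_k\ge n\ell_j$ and $d(j,k)\le Cn\ell_j$. By Lemma~\ref{lem:sparse}(a) at the
two endpoints of $j$, there are at most $8AC^2$ links of the first kind and
$2AC^2$ of the second.
\end{proof}

\begin{lemma}
\label{lem:feasible}
If $C$ is a large enough constant, every color class $S$ is feasible with the
powers \eqref{eq:power}.
\end{lemma}

\begin{proof}
Distinct links $j,k\in S$ do not conflict, so
\begin{equation}
\label{eq:sep}
 d(j,k)>C\ell_j\ \text{ if } t_j=t_k,\qquad
 d(j,k)>Cn\ell_j\ \text{ if } t_j<t_k\ .
\end{equation}
Fix $i\in S$. By \eqref{eq:power}, the noise and the links of higher level
contribute exactly $\sigma_i/(2\beta)$ to $I_i$. The rest comes from
$J=\{j\in S\setminus\{i\}:t_j\le t_i\}$.

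Consider one link $j\in J$, and put
$\varepsilon_j=\max\{\ell_j/d_{ji},\,1/(Cn)\}$. Let $k\in S$ have $t_k>t_j$
(possibly $k=i$). Since $\ell_j\le d_{ji}$, the path $s_k,r_j,s_j,r_i$ shows that
$d_{ki}\le3\max\{d_{kj},d_{ji}\}$, that is,
\begin{equation}
\label{eq:tri}
 \frac{\ell_j}{d_{kj}\,d_{ji}}
 \le\frac{3}{d_{ki}}\max\Bigl\{\frac{\ell_j}{d_{ji}},\frac{\ell_j}{d_{kj}}\Bigr\}\ .
\end{equation}
By \eqref{eq:sep}, this maximum is at most $\varepsilon_j$. Dividing
\eqref{eq:power} by $d_{ji}^\alpha$ therefore gives
\begin{equation}
\label{eq:one}
 \frac{p_j}{d_{ji}^\alpha}
 \le2\beta(3\varepsilon_j)^\alpha\Bigl(N+\sum_{k\in S}\frac{p_k}{d_{ki}^\alpha}\Bigr)
 =2\beta(3\varepsilon_j)^\alpha(\sigma_i+I_i)\ .
\end{equation}
In words, $j$ supplies only a small share of all the power that reaches $r_i$.

It remains to add up the shares. By \eqref{eq:sep}, the links of lower level
than $i$ have $\varepsilon_j=1/(Cn)$. The links of $J$ at level $t_i$ have
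$\lambda\le\ell_j<2\lambda$ and $d_{ji}\ge d(r_i,j)>C\lambda$, where
$\lambda=2^{t_i}$, so Lemma~\ref{lem:sparse}(b) applies to them. Thus
\[
 \sum_{j\in J}\varepsilon_j^\alpha
 \le\frac{n}{(Cn)^\alpha}+2^\alpha BC^{2-\alpha}
 \le(1+2^\alpha B)\,C^{2-\alpha}\ .
\]
As $\alpha>2$, we can choose $C$ so that this is at most
$1/(8\cdot3^\alpha\beta^2)$. Then, by \eqref{eq:one},
\[
 I_i\le\frac{\sigma_i}{2\beta}+\frac{\sigma_i+I_i}{4\beta}
    \le\frac{3\sigma_i}{4\beta}+\frac{I_i}{4}\ ,
\]
and so $\sigma_i\ge\beta I_i$.
\end{proof}

Lemmas~\ref{lem:colors} and~\ref{lem:feasible} give at most
$(10AC^2+1)m=O(\log n)$ slots, all feasible. This proves
Theorem~\ref{thm:main}.

\smallskip\noindent\textbf{Remark.}
The algorithm takes $O(n^2)$ operations on real numbers. Only the powers depend
on the orientation, and the slots do not. Running the same slots twice, first
towards a root and then away from it, strongly connects $P$.

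\section{Extensions to other schedules}
\label{sec:ext}

Number the links in order of non-decreasing length. For $j<k$, let
\[
 f_j(k)=\bigl(\ell_j/\max\{\ell_j,\min\{d_{jk},d_{kj}\}\}\bigr)^\alpha\ .
\]
In this section we do use Kesselheim's criterion, which is proved in the
appendix.

\begin{lemma}[\cite{K11}, with an adjusted constant]
\label{lem:K}
Let $\gamma_0=1/(32\cdot3^\alpha\beta^2)$. A set $S$ is feasible if
$\sum_{j\in S,\,j<k}f_j(k)\le\gamma_0$ for all $k\in S$.
\end{lemma}

\subsection{The algorithm Connect}

The algorithm of \cite{HM} fills one slot $S$ per round by Kesselheim's greedy
rule. It scans the unscheduled links in increasing order and accepts $k$ if
$\sum_{j\in S,\,j<k}f_j(k)\le\gamma$. Its powers are those given in the appendix.

\begin{theorem}
For every constant $\gamma>0$, \textbf{Connect} exhausts $T$ in $O(\log n)$
rounds. If $\gamma\le\gamma_0$, all its slots are feasible.
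\end{theorem}

\begin{proof}
Lemma~\ref{lem:sparse}, with $\lambda=\ell_j$, $u=1$ and $x\in\{s_j,r_j\}$, gives
$\sum_{k>j}f_j(k)\le\rho:=2(A+B)$ for every $j$. We now count as in \cite{K11}.
If a round accepts $S$ and rejects $R$, then
\[
 \gamma|R|\le\sum_{k\in R}\ \sum_{j\in S,\,j<k}f_j(k)\le\rho|S|\ .
\]
So each round takes at least a $\gamma/(\gamma+\rho)$ fraction of the remaining
links. Feasibility is Lemma~\ref{lem:K}.
\end{proof}

\noindent\textbf{Remark.}
The value $\gamma=1/(4\cdot3^\alpha(4\beta+2))$ printed in \cite{HM} has to be
lowered when $\beta$ is large. Let $D=\gamma^{-1/\alpha}$, and take three
consecutive links on a line, directed rightwards, of lengths $D+1$, $D$ and $1$.
The first round accepts the two outer links. Multiplying their SINR constraints
gives $2^\alpha/\gamma\ge\beta^2$, so $\gamma$ must decay like $\beta^{-2}$. The
correction does not affect the asymptotic bound.

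\subsection{Scheduling in $O(\log^* n)$ slots}

The conflict radius in Sec.~\ref{sec:conn} is capped at $Cn$ times the shorter
length. The same cap can be put on the conflict graph of \cite{HT15}. Their
impossibility result for bounds in terms of $n$ does not then apply, since it
concerns conflict rules that depend on the two links alone.

\begin{theorem}
\label{thm:logstar}
$T$ can be scheduled in $O(\log^* n)$ slots.
\end{theorem}

\begin{proof}
Let $c=2/(\alpha-2)$ and $g(z)=(\log 2z)^c$, and let $K\ge1$ be a constant. Now
say that links $j<k$ conflict if $d(j,k)\le K\ell_j\min\{n,g(\ell_k/\ell_j)\}$.
Color all of $T$ greedily, in decreasing order.

Fix $k$ in a color class $S$, and consider $\sum_{j\in S,\,j<k}f_j(k)$. The links
with $d(j,k)>Kn\ell_j$ contribute at most $n(Kn)^{-\alpha}\le K^{2-\alpha}$. Sort
the others by the integer $h\ge1$ for which $\lambda<\ell_j\le2\lambda$, where
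$\lambda=2^{-h}\ell_k$. They satisfy $d(j,k)>Kh^c\lambda$. By
Lemma~\ref{lem:sparse}(b) at both endpoints of $k$, those with a given $h$
contribute at most $2^{\alpha+1}BK^{2-\alpha}h^{-2}$. The whole sum is thus
$O(K^{2-\alpha})$, and for large $K$, Lemma~\ref{lem:K} shows that $S$ is feasible.

To count colors, fix a constant $z^*\ge1$ such that $g(z)<z$ and
$g(g(z))\le\log z$ for all $z>z^*$. Put $z_0=n$ and $z_{q+1}=g(z_q)$, and let $Q$
be the first index with $z_Q\le z^*$. Then $Q=O(\log^* n)$. Fix $j$, and consider
the links $k>j$ that conflict with it. By Lemma~\ref{lem:sparse}(a), only $O(1)$
of them have $\ell_k/\ell_j\le z^*$. For the others, this ratio lies in
$[n,\infty)$ or in one of the intervals $[z_{q+1},z_q)$ with $q<Q$. If $y$ is the
left end of the interval, then $\ell_k\ge y\ell_j$ and $d(j,k)\le Ky\ell_j$. By
Lemma~\ref{lem:sparse}(a) again, each interval accounts for at most $2AK^2$
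links. Hence $O(\log^* n)$ colors are used.
\end{proof}

\section{Conclusion}

The logarithmic bound for wireless connectivity follows from one exchange
argument and one greedy coloring, with no capacity theorem. The bound is not
optimal, although by \cite{HT18} no constant number of slots works for every
MST. We do not know whether some other spanning tree can always be scheduled in
$O(1)$ slots.

\begin{thebibliography}{10}

\bibitem{CDNS}
B.~Chandra, G.~Das, G.~Narasimhan, and J.~Soares.
New sparseness results on graph spanners.
\emph{Int. J. Comput. Geom. Appl.}, 5, 1995.

\bibitem{HMd}
M.~M. Halld\'orsson and P.~Mitra.
Distributed connectivity of wireless networks.
In \emph{PODC}, 2012. arXiv:1205.5164.

\bibitem{HM}
M.~M. Halld\'orsson and P.~Mitra.
Wireless connectivity and capacity.
In \emph{SODA}, 2012. arXiv:1110.0938.

\bibitem{HT15}
M.~M. Halld\'orsson and T.~Tonoyan.
How well can graphs represent wireless interference?
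In \emph{STOC}, 2015. arXiv:1411.1263.

\bibitem{HT18}
M.~M. Halld\'orsson and T.~Tonoyan.
Wireless aggregation at nearly constant rate.
In \emph{ICDCS}, 2018. arXiv:1712.03053.

\bibitem{K11}
T.~Kesselheim.
A constant-factor approximation for wireless capacity maximization with power
control in the SINR model.
In \emph{SODA}, 2011. arXiv:1007.1611.

\bibitem{K12}
T.~Kesselheim.
Approximation algorithms for wireless link scheduling with flexible data rates.
In \emph{ESA}, 2012. arXiv:1205.1331.

\bibitem{M}
T.~Moscibroda.
The worst-case capacity of wireless sensor networks.
In \emph{IPSN}, 2007.

\bibitem{MW}
T.~Moscibroda and R.~Wattenhofer.
The complexity of connectivity in wireless networks.
In \emph{INFOCOM}, 2006.

\bibitem{MWZ}
T.~Moscibroda, R.~Wattenhofer, and A.~Zollinger.
Topology control meets SINR: the scheduling complexity of arbitrary topologies.
In \emph{MobiHoc}, 2006.

\end{thebibliography}

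\appendix

\section{Proof of Lemma \ref{lem:K}: Kesselheim's criterion}

The argument is Kesselheim's \cite{K11}, condensed. It is needed only in
Sec.~\ref{sec:ext}.

\begin{proof}
All indices range over $S$. Since $\gamma_0<1$, we have
$\ell_j<\min\{d_{jk},d_{kj}\}$ whenever $j<k$. Give the last link power $1$, and
every other link $j$ the power
$p_j=4\beta\ell_j^\alpha\sum_{k>j}p_k/d_{kj}^\alpha$.

Fix $i$ and let $I=I_i-N$. The links $k>i$ contribute at most
$\sigma_i/(4\beta)$ to $I$. By \eqref{eq:tri}, which requires only
$\ell_j\le d_{ji}$, the others contribute
\begin{align*}
 \sum_{j<i}\frac{p_j}{d_{ji}^\alpha}
 &=4\beta\sum_k p_k\sum_{j<\min\{i,k\}}
      \Bigl(\frac{\ell_j}{d_{kj}\,d_{ji}}\Bigr)^\alpha\\
 &\le4\beta\,3^\alpha\sum_k\frac{p_k}{d_{ki}^\alpha}
      \sum_{j<\min\{i,k\}}\bigl(f_j(i)+f_j(k)\bigr)
 \le8\beta\,3^\alpha\gamma_0\,(\sigma_i+I)=\frac{\sigma_i+I}{4\beta}\ .
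\end{align*}
Hence $I\le\sigma_i/(2\beta)+I/4$, that is, $I\le2\sigma_i/(3\beta)$. This is
preserved when all powers are multiplied by a common factor, which we take large
enough that $N\le\sigma_i/(3\beta)$ for every $i$.
\end{proof}

\end{document}
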